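# Weighted Volume and Homotopy and Homology Vanishing Theorems for Immersed Manifolds

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

A. This paper gives an elementary proof of the theorem of Elworthy and Rosenberg [E-R, Theorem 5A], by which positivity of a Schrödinger operator on a compact immersed submanifold of $\mathbb R^m$ forces integral homology and homotopy groups to vanish.

The model for such results is the theorem of Lawson and Simons [L-S] (see [X] for Euclidean space). They sum the second variations of a mass minimizing current along the gradients of the coordinate functions, and reach a contradiction from a pointwise inequality. A spectral hypothesis gives no such inequality on the support of the current. Elworthy and Rosenberg therefore move the current by a stochastic flow, which they estimate with the Itô, Girsanov and Feynman-Kac formulas. Their topological conclusions rest on the homology theory of integral currents [F-F] and, for $\pi_2$, on results such as the existence of minimal spheres [S-U]. A recent outline of the pointwise case [V, §2] also uses stable currents. We know of no earlier proof of the spectral theorem that avoids probability.

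Our proof uses no stochastic analysis, no currents and no minimal submanifolds. We weight $q$-dimensional volume by the first eigenfunction of the operator. Taylor's formula then produces $2m$ diffeomorphisms such that every $q$-cycle loses a fixed fraction of its weighted volume under one of them. Repeating this makes the cycle as small as we please. Finally, rounding off coordinates pushes a small cycle into a complex of dimension $q-1$. This one step handles $H_q$, $\pi_1$ and $\pi_2$ together.

Each ingredient has a precedent. Lemma 2A with constant weight is the trace formula of [L-S]. The cancellation that lets us insert a weight is the one behind the Girsanov step in [E-R, Theorem 4B], a result attributed there to X.-M. Li. Eigenfunctions are familiar as weights from work on scalar curvature [S-Y], and traces of second variations in conformal metrics appear in [F-T], [C]. Howard and Wei [H-W] used the same gradient flows, under a pointwise hypothesis, to drive the energy of a map to zero. Lemma 1A is an easy form of the deformation idea of [F-F], and translating a grid is a standard device (cf. [Gu, §2]). Both lemmas are proved here in full.

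B. Throughout, $M^n$ is a compact connected Riemannian manifold without boundary, and $\Delta\ge0$ is its Laplacian on functions. We identify forms and multivectors by the metric. Let $R^q$ be the curvature term in the Weitzenböck formula $\Delta^q=\nabla^*\nabla+R^q$. Let $\mathcal P^q_x$ be the set of *primitive* vectors $\xi=v_1\wedge\dots\wedge v_q$, where the $v_j\in T_xM$ are orthonormal, and put
$$\hat R^q_0(x)=\min\{\langle R^q\xi,\xi\rangle:\xi\in\mathcal P^q_x\}.$$
Thus $\hat R^1_0=\mathrm{Ric}_0$ is the least Ricci eigenvalue. For an isometric immersion of $M$ in $\mathbb R^m$ with second fundamental form $\alpha$ and mean curvature $H=\frac1n\operatorname{tr}\alpha$, define the continuous function
$$W_q=\hat R^q_0-\frac{\|\alpha\|^2}{2}+\frac n2|H|^2,$$
where $\|\alpha\|$ is the Hilbert-Schmidt norm.

**Theorem 3A.** *If $\Delta+W_q>0$, then $H_q(M;\mathbb Z)=H_{n-q}(M;\mathbb Z)=0$. If in addition $q=1$ or $q=2$, then $\pi_q(M)=0$.*

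We take $1\le q\le n-1$. For $q=0,n$ we have $W_q\le 0$, and the hypothesis never holds.

C. The rounding argument is in §1 and the shrinking argument is in §2. They are combined in §3A, which completes the proof. Elworthy and Rosenberg also deduce an $L^{n/2}$ criterion for vanishing, by quoting [R-Y]. We derive it, in the form they state, in §3B and the Appendix. Neither is needed for Theorem 3A.

## 1 Maps of small volume: homotopy and homology obstructions to shrinking

A. By a *$q$-map* we mean a smooth map $f:\Sigma\to M$, where $\Sigma$ is $S^q$ or a finite disjoint union of closed $q$-simplices. Its volume is $\operatorname{Vol}(f)=\int_\Sigma|\Lambda^qdf|$.

**Lemma 1A.** *There is $\varepsilon=\varepsilon(M,q)>0$ with the following property. If $f$ is a $q$-map with $\operatorname{Vol}(f)<\varepsilon$, then the inclusion of $Z=f(\Sigma)$ in $M$ is homotopic to a composite $Z\to L\to M$, where $L$ is a finite complex of dimension at most $q-1$.*

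**Proof.** Embed $M$ smoothly in some $\mathbb R^N$. After a dilation, the tubular neighborhood theorem gives a retraction $\rho:U\to M$ of the $2\sqrt N$-neighborhood $U$ of $M$. The induced metric is comparable to the given one, so we can choose $\varepsilon$ to make the Euclidean volume of $f$ less than $1/\binom Nq$.

For each set $I$ of $q$ coordinates, the projection of $Z$ to $\mathbb R^I$ has measure less than $1/\binom Nq$. So does its image in $\mathbb R^I/\mathbb Z^I$, and so does the preimage of that image in $\mathbb R^N/\mathbb Z^N$. These $\binom Nq$ preimages cannot cover the torus, and after translating the embedding we may assume that they miss $0$. This says that no point of $Z$ has $q$ integer coordinates. By compactness there is $\eta\in(0,\frac12)$ such that each point of $Z$ has at most $q-1$ coordinates within $\eta$ of an integer.

Let $s:\mathbb R\to\mathbb R$ equal $k+\frac12$ on $[k+\eta,k+1-\eta]$ for every $k\in\mathbb Z$, and interpolate linearly in between. Put $S(z)=(s(z_1),\dots,s(z_N))$, so that $|S(z)-z|\le\frac12\sqrt N$. For $z\in Z$, all but at most $q-1$ coordinates of $S(z)$ lie in $\mathbb Z+\frac12$. Hence $S(z)$ lies in a closed face of dimension at most $q-1$ of the unit cubical grid with vertices $(\mathbb Z+\frac12)^N$. This face has diameter at most $\sqrt N$, so it is contained in $U$.

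Let $L$ be the union of all faces of dimension at most $q-1$ contained in $U$. Then $\rho((1-t)z+tS(z))$ is a homotopy from the inclusion to $Z\xrightarrow{S}L\xrightarrow{\rho}M$. □

B. Call $M$ *$q$-shrinkable* if for every $q$-map $f$ there are smooth maps $h:M\to M$, homotopic to the identity, with $\operatorname{Vol}(h\circ f)$ arbitrarily small.

**Corollary 1B.** *If $M$ is $q$-shrinkable, then $H_q(M;\mathbb Z)=0$. If in addition $q=1$ or $q=2$, then $\pi_q(M)=0$.*

**Proof.** Let $Z$ be the image of any $q$-map $f$, and choose $h$ with $\operatorname{Vol}(h\circ f)<\varepsilon$. By Lemma 1A the inclusion of $Z$ is homotopic to a composite
$$Z\xrightarrow{h}h(Z)\to L\to M,\qquad \dim L\le q-1.$$
Every class in $H_q(M;\mathbb Z)$ is represented by a smooth singular cycle. It therefore comes from $H_q(Z;\mathbb Z)$, where $Z$ is the union of the images of the simplices. Since $H_q(L;\mathbb Z)=0$, the class is zero.

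In the same way, every smooth map $S^q\to M$ factors up to homotopy through some $L$. For $q=1$, $L$ is a finite set. For $q=2$, $L$ is a graph, and a map $S^2\to L$ lifts to a tree. In both cases the map is null-homotopic. □

## 2 Gradient flows: shrinking a weighted volume

A. Now let $M$ be isometrically immersed in $\mathbb R^m$. Given $\xi=v_1\wedge\dots\wedge v_q\in\mathcal P^q_x$, complete the $v_j$ to an orthonormal basis of $T_xM$, write $\alpha_{j\ell}=\alpha(v_j,v_\ell)$, and set
$$P(\xi)=\sum_{j\le q<\ell}\big(\langle\alpha_{jj},\alpha_{\ell\ell}\rangle-2|\alpha_{j\ell}|^2\big).\tag{2.1}$$
For $j\le q<\ell$, let $\xi_{j\ell}$ be $\xi$ with $v_j$ replaced by $v_\ell$. These vectors, together with $\xi$, are orthonormal. An endomorphism $A$ of $T_xM$ acts on $\Lambda^qT_xM$ as a derivation, and
$$A\xi=\sum_{j\le q}\langle Av_j,v_j\rangle\,\xi+\sum_{j\le q<\ell}\langle Av_j,v_\ell\rangle\,\xi_{j\ell}.\tag{2.2}$$

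Split a constant vector $a\in\mathbb R^m$ along $M$ into tangent and normal parts, $a=X^a+a^\perp$. Let $\phi^a_t$ be the flow of $X^a$, and define the symmetric operator $A^a$ by $\langle A^av,v'\rangle=\langle\alpha(v,v'),a^\perp\rangle$. Differentiating the splitting in a tangent direction $v$ gives
$$\nabla_vX^a=A^av,\qquad \partial_v a^\perp=-A^av-\alpha(v,X^a).\tag{2.3}$$

**Lemma 2A.** *Let $u\in C^\infty(M)$, and define $F(\xi)=u(x)|\xi|$ for $\xi\in\Lambda^qT_xM$. For any orthonormal basis $e_1,\dots,e_m$ of $\mathbb R^m$ and any $\xi\in\mathcal P^q_x$,*
$$\sum_{i=1}^m\frac{d^2}{dt^2}\Big|_{t=0}F\big((\phi^{e_i}_t)_*\xi\big)=-\Delta u(x)-P(\xi)u(x).$$

**Proof.** Write $x_t=\phi^a_t(x)$ and $\xi_t=(\phi^a_t)_*\xi$. By (2.3), $D\xi_t/dt=A^a\xi_t$. The vector field $\tilde X^a$ that generates this flow on $\Lambda^qTM$ is linear in $a$, so the second derivative $Q(a)=(\tilde X^a\tilde X^aF)(\xi)$ is a quadratic form in $a$. We may therefore compute its trace in a basis made of $v_1,\dots,v_n$ and vectors normal at $x$. Put $\tau=\sum_{j\le q}\alpha_{jj}$.

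If $a$ is normal at $x$, then $x_t=x$ and $\xi_t=e^{tA}\xi$ with $A=A^a(x)$. Hence
$$|\xi_t|^2=1+2t\langle A\xi,\xi\rangle+2t^2|A\xi|^2+O(t^3),\qquad Q(a)=u(x)\big(2|A\xi|^2-\langle A\xi,\xi\rangle^2\big).$$
By (2.2), the normal basis vectors contribute
$$u(x)\Big(|\tau|^2+2\sum_{j\le q<\ell}|\alpha_{j\ell}|^2\Big).\tag{2.4}$$

If $a=v_k$, then $a^\perp$ and $A^a$ vanish at $x$. At $t=0$, (2.3) shows that $x_t$ has velocity $v_k$ and zero covariant acceleration, and that $\frac d{dt}a^\perp(x_t)=-\alpha_{kk}$. By (2.2),
$$\frac d{dt}\log|\xi_t|=\langle\tau_t,a^\perp(x_t)\rangle=-t\langle\tau,\alpha_{kk}\rangle+O(t^2),$$
where $\tau_t$ is the trace of $\alpha$ on the plane of $\xi_t$. So $Q(v_k)=\operatorname{Hess}u(v_k,v_k)-u(x)\langle\tau,\alpha_{kk}\rangle$, and the tangent basis vectors contribute
$$-\Delta u(x)-u(x)\Big(|\tau|^2+\sum_{\ell>q}\langle\tau,\alpha_{\ell\ell}\rangle\Big).\tag{2.5}$$
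Add (2.4) and (2.5). □

B. We now take $u$ to be a first eigenfunction.

**Proposition 2B.** *Let $W$ be a continuous function with $W(x)\le P(\xi)$ for all $x\in M$ and $\xi\in\mathcal P^q_x$. If $\Delta+W>0$, then $M$ is $q$-shrinkable.*

**Proof.** Replacing $W$ by a uniformly close approximation from below, we may assume that it is smooth. Let $u>0$ be a first eigenfunction, so that $\Delta u+Wu=\lambda u$ with $\lambda>0$. The sum in Lemma 2A is then at most $-\lambda F(\xi)$.

Let $h_1,\dots,h_{2m}$ be the diffeomorphisms $\phi^{e_i}_{\pm t}$. When we average Taylor's formula over them, the linear terms cancel:
$$\frac1{2m}\sum_{k=1}^{2m}F\big((h_k)_*\xi\big)\le\Big(1-\frac{\lambda t^2}{2m}+O(t^3)\Big)F(\xi).\tag{2.6}$$
The error is uniform because $\bigcup_x\mathcal P^q_x$ is compact. Fix $t>0$ so small that the factor on the right is at most some $\theta<1$. By homogeneity, (2.6) holds for all scalar multiples of primitive vectors.

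For a $q$-map $f$, set $\operatorname{Vol}_u(f)=\int_\Sigma(u\circ f)\,|\Lambda^qdf|$. Integrating (2.6) over $\Sigma$ shows that
$$\operatorname{Vol}_u(h_k\circ f)\le\theta\operatorname{Vol}_u(f)$$
for at least one $k$. Apply this again to $h_k\circ f$, and continue. After $r$ steps we have a diffeomorphism $h$, isotopic to the identity, with $\operatorname{Vol}(h\circ f)\le\theta^r\operatorname{Vol}_u(f)/\min u$. □

## 3 The vanishing theorems

A. It remains to compare $P$ with $W_q$.

**Theorem 3A.** *If $\Delta+W_q>0$, then $H_q(M;\mathbb Z)=H_{n-q}(M;\mathbb Z)=0$. If in addition $q=1$ or $q=2$, then $\pi_q(M)=0$.*

**Proof.** With $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the Weitzenböck term is $R^q=\sum_{j\ne\ell}v_j\wedge\iota_{v_\ell}R(v_\ell,v_j)$. For $j\ne\ell$, the vector $v_\ell\wedge\iota_{v_j}\xi$ equals $\xi_{j\ell}$ if $j\le q<\ell$, and is zero otherwise. So (2.2) and the Gauss equation give
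$$\langle R^q\xi,\xi\rangle=\sum_{j\le q<\ell}\langle R(v_\ell,v_j)v_j,v_\ell\rangle=P(\xi)+\sum_{j\le q<\ell}|\alpha_{j\ell}|^2.\tag{3.1}$$
Also
$$\|\alpha\|^2-n|H|^2=\sum_{j,\ell=1}^n|\alpha_{j\ell}-\delta_{j\ell}H|^2\ge2\sum_{j\le q<\ell}|\alpha_{j\ell}|^2.$$
Hence $W_q(x)\le P$ on $\mathcal P^q_x$. The expression (2.1) takes the same value on a plane and on its orthogonal complement, so $W_q(x)\le P$ on $\mathcal P^{n-q}_x$ too. By Proposition 2B, $M$ is both $q$-shrinkable and $(n-q)$-shrinkable. Now apply Corollary 1B. □

**Remarks.**

(i) The proof works for homology with coefficients in any abelian group. It also allows $W_q$ to be replaced by the larger potential $\min_{\mathcal P^q_x}P$. In particular, the conclusions hold if this potential is nonnegative everywhere and positive somewhere.

(ii) Corollary 1B also yields the obstruction to moment stability of a general stochastic flow $F_t$ in [E-R, Theorem 2B]. By Fubini's theorem and the area formula,
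$$\mathbb E\operatorname{Vol}(F_t\circ f)\le\operatorname{Vol}(f)\,\operatorname*{ess\,sup}_x\,\mathbb E\|\Lambda^qT_xF_t\|,$$
where the essential supremum is taken for $q$-dimensional Hausdorff measure. Under their hypothesis the right side tends to zero along a sequence of times, so $M$ is $q$-shrinkable.

B. We turn to the integral criterion that ends [E-R, Theorem 5A]. Let $\mathcal N=\mathcal N(n,K,D,V)$ consist of the $n$-manifolds with $\mathrm{Ric}\ge K$, diameter at most $D$ and volume at least $V>0$. Write $f_-=\min\{f,0\}$. We use two classical inequalities.

* For $n\ge3$ there is $B=B(\mathcal N)$ such that $\|\psi\|^2_{2n/(n-2)}\le B(\|\nabla\psi\|_2^2+\|\psi\|_2^2)$ for all $M\in\mathcal N$ and $\psi\in W^{1,2}(M)$ (see [Cr], [Ga]).
* Every closed surface immersed in $\mathbb R^m$ satisfies Willmore's inequality $\int|H|^2\ge4\pi$ (see [L-Y]).

**Corollary 3B.** *There is $C=C(\mathcal N)>0$ such that, if $M\in\mathcal N$ and*
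$$\|(W_q-w)_-\|_{n/2}\le\min\{(2\operatorname{vol}M)^{2/n},\,w/C\}$$
*for some $w>0$, then $H_q(M;\mathbb Z)=H_{n-q}(M;\mathbb Z)=0$.*

**Proof.** Put $b=|(W_q-w)_-|$, so that $W_q\ge w-b$. We require $C>V^{-2/n}$, which makes the hypothesis impossible for $q=0,n$.

Let $n\ge3$. By Proposition A of the Appendix, the first bound on $\|b\|_{n/2}$ implies $w\le w_0$ for some $w_0=w_0(\mathcal N)\ge1$. If $C\ge2Bw_0$, the second bound gives $B\|b\|_{n/2}\le\frac12\min\{1,w\}$. By the Hölder and Sobolev inequalities,
$$\int_M b\psi^2\le\tfrac12\big(\|\nabla\psi\|_2^2+w\|\psi\|_2^2\big).$$
Thus $\Delta+W_q\ge w/2$, and Theorem 3A applies.

If $n=2$, then $q=1$ and $W_1=2\kappa-|H|^2$, where $\kappa$ is the Gauss curvature. By the Gauss-Bonnet theorem and Willmore's inequality,
$$4\pi\chi(M)-4\pi\ge\int_MW_1\ge wV-w/C>0.$$
So $M$ is a sphere. □

## A Appendix: a bound for the level $w$

The following estimate was used only to match the constants in Corollary 3B with those of [E-R]. It combines Croke's estimate for minimizing directions [Cr] with the averaging of the index form due to Berger and Green [Gr].

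**Proposition A.** *Let $n\ge2$, $M\in\mathcal N$, $w>0$ and $b=|(W_q-w)_-|$. If $\|b\|_{n/2}\le(2\operatorname{vol}M)^{2/n}$, then $w$ is bounded above in terms of $\mathcal N$.*

**Proof.** We may assume $K\le0$. By Hölder's inequality, $b$ has mean value at most $2$. Averaging the first equality of (3.1) over the $q$-element subsets of a basis gives
$$W_q\le\hat R^q_0\le\frac{q(n-q)}{n(n-1)}\,\mathrm{scal}\le\mathrm{scal}-nK.$$
So the nonnegative form $\sigma=\mathrm{Ric}+(b-K)g$, where $g$ is the metric, has trace at least $w$. At every point it therefore has an eigenvalue at least $w/n$.

Let $\mu$ be the Liouville measure of total mass one on the unit tangent bundle. It is invariant under the geodesic flow $G_t$. Let $\beta(r)$ be the volume of an $r$-ball in the simply connected space form with $\mathrm{Ric}=K$, and fix $r$ with $\beta(r)=V/2$. Let $E$ be the closed set of unit vectors whose geodesics minimize on $[0,r]$. If $E$ occupies a fraction $\omega_x$ of the unit sphere at $x$, Bishop's comparison theorem gives $V\le\beta(r)+\omega_x\beta(D)$. Hence $\mu(E)\ge\omega:=V/(2\beta(D))$.

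Choose $\delta=\delta(n,\omega)>0$ so that, for a unit vector $e$, the band $|\langle v,e\rangle|<\delta$ occupies a fraction at most $\omega/2$ of $S^{n-1}$. Then $\sigma(v,v)\ge\delta^2w/n$ outside a set of $\mu$-measure at most $\omega/2$. Since $\mu(G_tE)\ge\omega$, for every $t$ we have
$$\int_E\mathrm{Ric}(G_tv,G_tv)\,d\mu\ge\int_{G_tE}\sigma(v,v)\,d\mu-(2-K)\ge\frac{\omega\delta^2w}{2n}-(2-K).$$
On the other hand, the second variation of length along a minimizing geodesic gives, for $v\in E$,
$$\frac2r\int_0^r\sin^2(\pi t/r)\,\mathrm{Ric}(G_tv,G_tv)\,dt\le\frac{(n-1)\pi^2}{r^2}.$$
Integrating over $E$, we obtain
$$w\le\frac{2n}{\omega\delta^2}\Big(\frac{(n-1)\pi^2}{r^2}+2-K\Big).\qquad\square$$
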